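# Ice stackings, mirror planes, and entropy: Hexagonal ice is strictly more disordered than cubic ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the hydrogen disorder of the two ideal forms of ice I. Onsager showed that the residual entropy of hexagonal ice is at least that of cubic ice, and it has remained open whether the two are equal. We prove that the inequality is strict in the thermodynamic limit. We also prove that well-separated twin planes in cubic ice carry a positive entropy per unit area. The argument is analytical and gives no numerical value for the difference.

## I. INTRODUCTION

> Ice is an interesting subject for contemplation.
>
> Henry David Thoreau, *Walden*

Ice I is a stack of puckered honeycomb layers, each of which may take either of two mirror-related orientations. Repeating one orientation gives cubic ice, and alternating them gives hexagonal ice. Hydrogen disorder and the stacking faults of cubic ice both come near the head of the survey of open problems by Bartels-Rausch *et al.* (2012). We take up a question where the two meet. Does the stacking change the number of hydrogen arrangements allowed by the ice rules?

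Let $S_c$ and $S_h$ be the residual entropies per molecule of cubic and hexagonal ice, in units of $k_B$. Pauling's (1935) estimate $\ln(3/2)$ is a lower bound for both (Onsager and Dupuis, 1960), and Onsager proved that $S_h\ge S_c$. Neither series expansion (Nagle, 1966) nor the simulations of Kolafa (2014) separated the two values. Tensor-network calculations led Xu *et al.* (2025) to suggest that they coincide.

More recently, Chen and Ran (2026) showed that no stacking exceeds $S_h$, and Li *et al.* (2026) that none falls below $S_c$. The latter authors found a strict inequality for cross-sections of $3\times3$, $4\times4$ and $5\times5$ cells, but left the bulk limit open. They also report Monte Carlo evidence by Matsumoto that $e^{S_h}-e^{S_c}$ is at least about $2\times10^{-6}$.

Call the junction between two layers a *twin plane* if the orientation changes there. Call it *$k$-isolated* if the $k$ layers on each side contain no further change.

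**Theorem.** *There are an integer $k$ and a number $\delta>0$ such that every periodic stacking has entropy*
$$S\ge S_c+\delta\,\nu_k,$$
*where $\nu_k$ is its number of $k$-isolated twin planes per layer. In particular,*
$$S_h>S_c .$$

We begin in Section II with the counting problem. In Section III we define the cost of imposing a macroscopic pattern of polarization on the face of a cubic crystal, and show that the theorem follows if the two orientations have different costs. In Section IV we prove that they do. Section V lists what remains open. Throughout, $C$ and $c$ are positive constants that may change from line to line.

## II. ICE LAYERS

> First, there's the room you can see through the glass—that's just the same as our drawing room, only the things go the other way.
>
> Lewis Carroll, *Through the Looking-Glass*

### A. Stackings and arrows

Each layer has two oxygens, $A(x)$ and $B(x)$, in each cell $x=(x_1,x_2)\in\mathbb Z^2$. In a $+$ layer, $A(x)$ is bonded to $B(x)$, $B(x+(1,0))$ and $B(x+(0,1))$. These bonds carry arrows $J_0,J_1,J_2=\pm1$, counted positive from $A$ to $B$. Vertical bonds, with arrows $\phi=\pm1$, join $A(x)$ to the preceding layer and $B(x)$ to the next. The ice rule says that flux is conserved at each oxygen. At $A$ it reads $\phi=J_0+J_1+J_2$. A $-$ layer is the mirror image of a $+$ layer.

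On an $n\times n$ torus, let $M(\sigma,\tau)$ count the configurations of a $+$ layer between the planes of vertical arrows $\sigma$ and $\tau$. A $-$ layer has matrix $M^T$. Writing $\rho$ for the spectral radius,
$$S_c=\lim_{n\to\infty}\frac{\ln\rho(M)}{2n^2},\qquad S_h=\lim_{n\to\infty}\frac{\ln\|M\|}{2n^2}.$$
Every stacking has $S\le S_h$, since $\|M^T\|=\|M\|$. The last assertion of the theorem therefore follows from the first, applied to $k$ layers $+$ alternating with $k$ layers $-$.

### B. Gluing blocks

Our first tool is a form of the capacity method of Gurvits (2008). Related inequalities are due to Straszak and Vishnoi (2016) and to Csikvári and Schweitzer (2020). On a graph with even degrees, an ice configuration has as many arrows entering each vertex as leaving it. Dangling bonds are unconstrained.

**Lemma 1.** *Divide a finite graph with even degrees into blocks by cutting $m$ bonds. On each block, including its cut bonds, take a probability measure $\mu_i$ on ice configurations. Suppose the mean arrows $\bar\omega$ agree on the two sides of each cut. Then, for any real fields $h$ on the bonds,*
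$$\sum_\omega e^{h\cdot\omega}\ \ge\ 2^{-m}\exp\Big(\sum_i\operatorname{Ent}\mu_i+h\cdot\bar\omega\Big).\tag{1}$$

*Proof.* A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use the following facts (Brändén, 2007; Wagner, 2011).

- Elementary symmetric polynomials are stable.
- Products, nonnegative directional derivatives and real specializations of stable polynomials are stable or zero.
- A stable $Q_{00}+Q_{10}x+Q_{01}y+Q_{11}xy$ has $Q_{00}Q_{11}\le Q_{10}Q_{01}$.

Give each bond end a variable marking an arrowhead. A vertex of degree $2j$ is described by the $j$th elementary symmetric polynomial. A bond with end variables $x,y$ is closed by applying $e^h\partial_x+e^{-h}\partial_y$ and setting $x=y=0$. Closing the uncut bonds and summing over the dangling ones gives a stable polynomial $Q$.

Let $\alpha$ be the vector of arrowhead probabilities at the remaining ends, and put $\operatorname{cap}Q=\inf_{\mathbf x>0}Q(\mathbf x)/\mathbf x^\alpha$. By Jensen's inequality, $\ln\operatorname{cap}Q$ is at least $\sum\operatorname{Ent}\mu_i$ plus the uncut part of $h\cdot\bar\omega$.

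For a cut bond, fix the other variables at positive values and put $x=te^h$, $y=te^{-h}$. Minimizing over $t$ gives
$$\inf_{x,y>0}\frac{Q}{x^{\alpha_x}y^{\alpha_y}}\le e^{-h\bar\omega}\Big(Q_{10}e^h+Q_{01}e^{-h}+2\sqrt{Q_{00}Q_{11}}\Big)\le2e^{-h\bar\omega}\big(Q_{10}e^h+Q_{01}e^{-h}\big).$$
Closing this bond thus multiplies the capacity by at least $e^{h\bar\omega}/2$. Close all $m$ bonds in turn. ∎

Uniform measures have zero mean arrows, by reversal symmetry. Lemma 1 therefore shows that free and periodic boundaries give the same entropies.

### C. Entropy at a given polarization

Write $P=(J,\phi)$, with $J=(J_1,J_2)$, for the mean arrows in cubic ice. These lie in the octahedron
$$\mathcal O=\{\,|J_1|,\ |J_2|,\ |\phi|,\ |\phi-J_1-J_2|\le1\,\}.$$
Let $s(P)$ be the largest entropy per cell of a translation-invariant measure with mean $P$. Chandgotia *et al.* (2023) use the analogous function for three-dimensional dimers.

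The function $s$ is concave and upper semicontinuous on a polytope, and hence continuous. It is even. By tetrahedral symmetry it is invariant under permutations of $(J_0,J_1,J_2,-\phi)$.

The variational principle for the pressure (Ruelle, 1978) gives $s(0)=2S_c\ge2\ln(3/2)$. With Legendre duality it also gives
$$\operatorname{Ent}\mu\le R^3\,[\,s(P)+o(1)\,]\qquad(R\to\infty)\tag{2}$$
for any measure $\mu$ on a cube of side $R$ with average polarization $P$, uniformly in $P$.

### D. The saturated faces

For $b\ge0$ put $\varepsilon=e^{-2b}$. On the rectangle $[-1,1]\times[0,1]$ define the concave function
$$T(\phi,q)=\max_{J_1}\,[\,s(J_1,2q-1,\phi)+b(J_1-1)\,].$$
Here $q$ is the fraction of bonds with $J_2=+1$. The symmetries of $s$ give
$$T(\phi,q)=T\big(1-2q,\tfrac{1-\phi}2\big)=T\big(2q-1,\tfrac{1+\phi}2\big)+b(1+\phi-2q).\tag{3}$$

At $q=0$ the crystal separates into sheets of fixed $x_2$. Each is a honeycomb dimer model whose dimers are the bonds with $J_0=-1$, $J_1=-1$ or $\phi=+1$. The exact solution (Kasteleyn, 1963; Wu, 1968) gives $T(\phi,0)=g\big(\frac{1+\phi}2\big)$, where
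$$g(p)=\frac1{2\pi}\int_{|\theta|<\pi(1-p)}\ln|1+\varepsilon e^{i\theta}|\,d\theta=\frac1\pi\sum_{r\ge1}\frac{\varepsilon^r\sin r\pi p}{r^2}.\tag{4}$$
This function is concave, vanishes at $0$ and $1$, and is positive between them. It is at most the honeycomb dimer entropy $0.3230\ldots$ By (3),
$$T(1,q)=g(1-q),\qquad T(-1,q)=g(q)-2bq.$$

**Lemma 2.** *For $b\ge1$, $T(\phi,q)\le T(\phi,0)+q\ln(C/q)$, with $C$ independent of $b$.*

*Proof.* Work in a cube of side $n$. Call an oxygen irregular if it lies on the boundary or has a bond with $J_2=+1$. In each row of fixed $x_2$ and fixed layer, call the bonds with $J_0=-1$ or $J_1=-1$ occupied. Erase the occupied bonds that touch an irregular oxygen. What remains is a matching, with weight $\varepsilon$ for each bond of type 1. Erasure can only increase the weight.

Matchings between given sets of $j$ sites $A$ and $j$ sites $B$ are counted by the $j$th exterior power of $1+\varepsilon U$, where $U$ is the shift. By (4), its norm is at most $\exp[ng(1-j/n)+O(1)]$.

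Away from irregular oxygens, the matched $B$ sites of one row coincide with the matched $A$ sites of the next, and with the arrows $\phi=-1$ between them. The erased bonds and the discrepancies can be specified in $C$ ways per irregular oxygen. Once specified, the discrepancies act between rows as permutation matrices.

Put $p=(1+\phi)/2$ and $\beta=g'(p)$, so that $|\beta|\le1$. Give weight $e^{-\beta}$ to each arrow $\phi=+1$ and weight $\lambda$ to each arrow $J_2=+1$. Since $g$ is concave, multiplying the norms bounds the weighted count by $\exp[n^3(g(p)-\beta p+C\lambda)+O(n^2)]$. The variational principle gives $T(\phi,q)+q\ln\lambda\le g(p)+C\lambda$. Take $\lambda=q$. ∎

We shall need three consequences for large $b$. The first follows by maximizing over $q$:
$$T(\phi,q)-100bq\le T(\phi,0)+C\varepsilon^{50}.\tag{5}$$

The other two concern the asymmetry $D(\phi,q)=T(\phi,q)-T(-\phi,q)$, which satisfies $|D|\le Cb$ and $D(0,q)=0$. Only even $r$ contribute to $g(q)-g(1-q)$, so
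$$D(1,q)=2bq-[g(q)-g(1-q)]\ge q\,[\,2b+\ln(1-\varepsilon^2)\,]\ge0.$$
Concavity controls $T$ near $\phi=0$ and bounds it below near $\phi=1$. Lemma 2 and (3) bound it above near $\phi=-1$. Hence, for $\eta\le\frac12$,
$$D(\phi,q)\ge-C\eta\,[\,b+\ln(1/\eta)\,]\quad\text{if }\phi\text{ is within }\eta\text{ of }0\text{ or }1.\tag{6}$$
At intermediate polarization the sign is opposite. By (4),
$$D(\phi,0)=-\frac{\varepsilon^2}{2\pi}\sin\pi\phi+O(\varepsilon^4)\le-\frac{\varepsilon^2}{7}\qquad(0.4\le\phi\le0.6).\tag{7}$$
This change of sign is what will distinguish the two orientations.

## III. ICE FLOWS

> To see a World in a Grain of Sand
>
> William Blake, *Auguries of Innocence*

### A. The cost of a pattern

A *profile* is a function $F$ on the unit torus $\mathbb T^2$ with $|F|\le1$. A *flow* of type $\pm$ and depth $t$ is a measurable field $(J,\phi)$ on $\mathbb T^2\times[0,t]$ satisfying
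$$\partial_z\phi+\operatorname{div}J=0,\qquad(J,\pm\phi)\in\mathcal O.$$
Its profile $\phi(\cdot,z)$ varies weak\* continuously with $z$. Its cost is $\iint\ell_\pm$, where
$$\ell_\pm(J,\phi)=s(0)-s(J,\pm\phi)\ge0.$$
Bounded sequences of flows have weak\* limit points, and the cost is lower semicontinuous because $\ell_\pm$ is convex.

For $F$ of mean zero, let $W_\pm(F)$ be the infimum of the costs of type $\pm$ flows, of any depth, from $F$ to $0$. For every $t>0$,
$$W_\pm(F)=\inf\,[\,\text{cost}+W_\pm(G)\,],\tag{8}$$
the infimum being over type $\pm$ flows of depth $t$ from $F$ to any $G$.

**Lemma 3.** *The functions $W_\pm$ are bounded, convex, translation invariant and weak\* continuous. The least cost of a flow of depth $Z$ from $F$, with its other end free, tends to $W_\pm(F)$ uniformly as $Z\to\infty$.*

*Proof.* Convexity and invariance are immediate. Treat type $+$ and put $v=(\frac13,\frac13)$. For type $-$, replace $v$ by $-v$.

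Suppose $F-G=\operatorname{div}K$ with $|K|\le\eta$. For $t\ge3\eta$, the fields
$$\phi=F+(z/t)(G-F),\qquad J=v\phi+K/t,\tag{9}$$
evaluated at $x-vz$, form a flow from $F$ to a translate of $G$. Hence $|W_+(F)-W_+(G)|\le C\eta$. Solving Poisson's equation provides $K$ through a compact map from $L^\infty$ to the continuous fields. This proves boundedness and continuity.

By symmetry and convexity, $\ell_+(v\phi,\phi)\le\ell_+(J,\phi)$. A flow of depth $Z$ and bounded cost thus has a slice $G$ with $\int\ell_+(vG,G)\le C/Z$. By (8) and compactness, it suffices to show that $\int\ell_+(vG,G)=0$ implies $W_+(G)=0$.

If such a $G$ is nonzero, then $\ell_+$ vanishes at a nonzero point. By symmetry and convexity it then vanishes near the origin. For large $t$, the flow (9) from $(1-\eta)G$ to $0$ costs nothing. Let $\eta\to0$. ∎

### B. From flows to entropy

**Proposition 1.** *If $W_+\ne W_-$, the theorem holds.*

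We shall find an observable that is larger on a twin plane than on a plane of cubic ice. A local improvement argument, in the spirit of Lanford and Ruelle (1969), then turns this discrepancy into entropy.

#### 1. The observable

A half-turn gives $W_-(F)=W_+(F(-\,\cdot))$, so some $F$ has $W_+(F)<W_-(F)$. By convex duality there is a smooth $\psi$ with
$$\langle\psi,F\rangle-2W_+(F)>V:=\sup_G\,[\,\langle\psi,G\rangle-W_+(G)-W_-(G)\,].$$
Take a nearly optimal $+$ flow from $F$ to $0$. Shift it slightly in $z$, mollify it, and multiply it by a number just below 1. We obtain a smooth flow in the interior of $\mathcal O$, starting at some $F'$, for which
$$\langle\psi,F'\rangle-2\,\text{cost}\ge V+4\gamma,\qquad\gamma>0.\tag{10}$$
Choose an integer $Z$ so large that this flow vanishes near depth $Z$ and the error in Lemma 3 is at most $\gamma/2$.

Let $\Lambda$ be a box of $L^2\times L^2\times2ZL$ cells, with arrows $\sigma_x$ on its central plane. Define
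$$Y=\mathbf 1\Big[\,\Big|\sum_x\sigma_x\Big|\le L^3\Big]\exp\Big(L\sum_x\psi(x/L)\,\sigma_x\Big).$$

#### 2. A plane of cubic ice

Let $\mu$ be the uniform measure on any cubic torus large enough to contain $\Lambda$ and a surrounding shell. Apply Lemma 1 to $\Lambda$ and its complement, with uniform measures. It shows that each configuration of $\Lambda$ has probability at most $\exp[-s(0)|\Lambda|+O(L^4)]$.

The logarithm of $\sum Y$, summed over configurations of $\Lambda$, is the maximum of $\operatorname{Ent}+\mathbb E\ln Y$ over measures supported where $Y>0$. Bound the entropy by subadditivity and (2), using blocks of large fixed side $R$. Rescale the mean arrows by $L$ and average them over the $L^2$ horizontal periods.

Any weak\* limit as $L\to\infty$ is a flow on $\mathbb T^2\times[-Z,Z]$ whose central profile $G$ has mean zero. One half is a $+$ flow from $G$. The other becomes a $-$ flow from $G$ on reversing $z$ and $J$. Lower semicontinuity and Lemma 3 give, for large $L$,
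$$\mathbb E_\mu Y\le p_c:=e^{L^5(V+2\gamma)}.\tag{11}$$

#### 3. A twin plane

Now center $\Lambda$ on a twin plane from which both halves appear as $+$ crystals. The shell one cell thick around $\Lambda$ is connected. We can therefore add shell bonds to the bonds touching $\Lambda$ so as to form a graph $\Gamma$ with even degrees. Every ice configuration of $\Gamma$ has $|\sum\sigma_x|=O(L^2)$. There are at most $\exp[s(0)|\Lambda|+o(L^5)]$ such configurations.

Write the flow in (10) as $(-\partial_zI,\operatorname{div}I)$, where $I=\int_z^ZJ\,dz$. Repeat it periodically over $[0,L]^2$. Multiply $I$ by a smooth cutoff that vanishes near the sides and equals 1 beyond distance $\sqrt L$ from them. Replace derivatives by lattice differences of mesh $1/L$, forward in $z$ and backward in $x$. Reflect and reverse the result into the other half.

This gives exactly conserved mean arrows that vanish on the shell. On each block of side $R$ they differ by $o(1)$ from the constant values of some $P$, in a fixed compact subset of the interior of $\mathcal O$.

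Fix a small $\eta>0$. For large $L$, the block means equal $1-\eta$ times those of an invariant measure of entropy $s(P)$, plus $\eta$ times a conserved assignment in $[-1,1]$. The latter is an average of ice configurations, by integrality of network flows. Each block therefore has a measure with the required means and entropy at least $(1-\eta)R^3s(P)$.

Apply Lemma 1, treating the shell vertices as separate blocks. Only $O(L^5/R)$ bonds are cut. For small $\eta$, large $R$ and then large $L$, (10) gives
$$p_t:=5^{-\#\{\text{shell vertices}\}}\ \mathbb E_\Gamma Y\ \ge\ e^{L^5(V+3\gamma)}>p_c,\tag{12}$$
where $\mathbb E_\Gamma$ is the uniform average on $\Gamma$. Fix such an $L$ and put $k=2ZL+2$. A half-turn gives the same bounds for the other kind of twin plane.

#### 4. Many boxes

Take a slab of the given stacking, with cross-section $n\times n$, free ends and $\Omega$ ice configurations. Place disjoint boxes, with their shells, on its $k$-isolated twin planes. There is room for $cn^2$ boxes on each such plane. Let $N_b$ be their total number.

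We use Onsager's pairing construction, as described by Li *et al.* (2026). Pair the four bonds at each oxygen, weight the pairings by $2^{\#\text{curves}}$, and orient each curve by a fair coin. The resulting ice configuration is uniform. Changing one pairing alters the number of curves by at most one. Each of the three pairings at an oxygen thus has conditional probability at least $1/5$.

Call a box *sealed* if, at each vertex of degree two in $\Gamma$, its two $\Gamma$ bonds are paired together. The curves in a sealed $\Gamma$ close within it, so its configuration is uniform and independent of the exterior. By (12), $Y_i\mathbf 1[\text{box }i\text{ sealed}]$ has conditional mean at least $p_t$, given the corresponding variables of the other boxes. Hence, for $\theta>0$,
$$\ln\mathbb E\,e^{-\theta\sum Y_i}\le N_b\,(-\theta p_t+\theta^2Y_{\max}^2).\tag{13}$$

Next build a Markov chain $\pi$ along the slab from the measure $\mu$ on a cubic torus of $m$ layers. For a $+$ layer, use the law under $\mu$ of a layer given its entry plane. For a $-$ layer, use the mirror image of its law given the exit plane. A closely related chain underlies the lower bound of Li *et al.* (2026).

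Started from the one-plane marginal of $\mu$, the chain has this marginal on every plane. So $\mathbb E_\pi Y_i\le p_c$ by (11). By the chain rule for entropy, each step contributes at least $(\ln\operatorname{Tr}M^m-n^2\ln2)/m$. The Gibbs inequality and (13) give
$$\ln\Omega\ \ge\ \operatorname{Ent}\pi+N_b\,[\,\theta(p_t-p_c)-\theta^2Y_{\max}^2\,].$$
For small $\theta$ the bracket is a positive constant, independent of the slab. Divide by the number of molecules, and let the thickness, then $m$, then $n$ tend to infinity. This proves Proposition 1. ∎

## IV. PATTERNS WITHIN PATTERNS

> So, naturalists observe, a flea
> Hath smaller fleas that on him prey
>
> Jonathan Swift, *On Poetry: A Rhapsody*

**Proposition 2.** *$W_+\ne W_-$.*

Suppose throughout this section that $W_+=W_-=W$. Then (8) allows us to change the type of a flow at any depth. We shall use a coarse pattern to create a strong local field, and a fine pattern to show that changing type lowers the cost. The Hamiltonian view of macroscopic profiles is familiar from the six-vertex model (Reshetikhin and Sridhar, 2017).

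### A. Local fields

Define
$$H_\pm(\phi,E)=\max_J\,[\,E\cdot J-\ell_\pm(J,\phi)\,].$$
These functions are continuous, concave in $\phi$, and Lipschitz in $E$. Fix the direction $e=(1,-50)$ and put $\xi=e\cdot x$ modulo 1.

A *regular pair* consists of two $H^1$ functions $f,\psi$ of $\xi$, with $f$ of mean zero and $\max|f|<1$, such that
$$\Delta(F):=W(F)-W(f)-\langle\psi,F-f\rangle\ge0$$
for every mean-zero profile $F$. Its field is $E=-\nabla\psi=b(\xi)e$. A *state* is a value $(\phi_0,b_0)=(f(\xi_0),b(\xi_0))$ at a Lebesgue point $\xi_0$ of $b$, for some regular pair.

Regular pairs are supplied by the regularization of Moreau (1965). Let $F\in H^1$ be a mean-zero function of $\xi$ with $\max|F|<1$, and put
$$W_\kappa(F)=\min_G\Big[W(G)+\frac{\|F-G\|_2^2}{2\kappa}\Big],$$
where $G$ ranges over mean-zero profiles depending on $\xi$. The function $W_\kappa$ is convex and continuously differentiable, with gradient $\psi=(F-G)/\kappa$, and it tends to $W$ as $\kappa\to0$.

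The map $F\mapsto G$ is nonexpansive in $L^2$ and commutes with translations. So $G$ is bounded in $H^1$ and tends uniformly to $F$, at a rate controlled by $\|F\|_{H^1}$. Averaging along lines of constant $\xi$ cannot increase $W$, so $\psi$ is a subgradient at $G$ among all mean-zero profiles. Thus $(G,\psi)$ is regular for small $\kappa$.

For a regular pair, (8) becomes
$$\Delta(F)=\inf\Big[\iint(\ell_\pm-E\cdot J)+\Delta(G)\Big].\tag{14}$$
There are smooth currents $J^\pm(\xi)$, with $(J^\pm,\pm f)$ interior to $\mathcal O$, that attain $\int H_\pm(f,E)$ as nearly as we wish. To obtain them, mix a measurable maximizer with $\pm vf$ and mollify.

**Lemma 4.** *Every regular pair satisfies $\int H_+(f,E)=\int H_-(f,E)=0$.*

*Proof.* Apply (14) to the flow with current $J^\pm$ from $f+t\operatorname{div}J^\pm$ to $f$. Since $\Delta\ge0$ and $\Delta(f)=0$, dividing by $t\to0$ gives $\int H_\pm\le0$.

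Conversely, (14) at $F=f$ gives $0\ge\inf[-\iint H_\pm(\phi,E)]$. As the depth tends to zero, all slices tend weak\* to $f$. Concavity in $\phi$ gives $\int H_\pm(f,E)\ge0$. ∎

### B. Fine patterns

At a state, put $E_0=b_0e$ and define the local cost densities
$$c_\pm=\ell_\pm-E_0\cdot J+H_\pm(\phi_0,E_0).$$
For a profile $h$ of mean $\phi_0$, define two costs with these densities.

- The *open cost* $\mathrm{Op}_\pm^Z(h)$ is the minimum over type $\pm$ flows of depth $Z$ from $h$, with the other end free.
- The *closed cost* $\mathrm{Cl}(h)$ is the infimum over finite successions of flows, of either type, from $h$ to the constant $\phi_0$.

By compactness, $\mathrm{Op}_\pm^Z$ is lower semicontinuous in the initial profile. Below, $U$ is a narrow strip centered on $\xi=\xi_0$, and $o_U(1)$ tends to zero with its width.

**Lemma 5.** *(a) Suppose $F_N\to f$ weak\*, and $F_N$ differs on $U$ from $f+h(Nx)-\phi_0$ by $o(1)$ in $L^1$. Then*
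$$\liminf_{N\to\infty}N\Delta(F_N)\ge|U|\,[\,\mathrm{Op}_\pm^Z(h)-o_U(1)\,].$$
*(b) At every state, $\mathrm{Op}_\pm^Z(h)\le\mathrm{Cl}(h)$.*

*Proof.* (a) Use (14) with depth $t=Z/N$, and discard $\Delta(G)\ge0$. All slices tend weak\* to $f$. By concavity and Lemma 4, the integral outside $U$ is at least
$$-t\int_{U^c}H_\pm(f,E)-o(t)=t\int_UH_\pm(f,E)-o(t).$$
Add the integral over $U$, and there replace $E$ by $E_0$ and $f$ by $\phi_0$. The result is $\iint_Uc_\pm$, with an error $t|U|\,o_U(1)$.

Magnify by $N$ and average the flow over the cells of side $1/N$ contained in $U$. By convexity this does not increase the mean cost. The fraction of cells at the boundary is $O(1/N)$, so any weak\* limit is a flow on $\mathbb T^2\times[0,Z]$. Its initial profile tends to $h$ as $U$ shrinks. Lower semicontinuity gives (a).

(b) Take a succession $(J^*,\phi^*)$ from $h$ to $\phi_0$, of total depth $Z'$. Mixing it slightly with the constant flows $(\pm v\phi_0,\phi_0)$, we may assume that it stays away from the boundary of its allowed range. Lower semicontinuity lets us remove this mixing at the end.

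Let $\chi$ be a smooth cutoff, equal to 1 on $U$ and vanishing outside a slightly wider strip. In each part of type $\pm$, use the current
$$J=\chi\,J^*(Nx,Nz)+(1-\chi)J^\pm(x).$$
Determine $\phi$ by conservation, with $\phi=f$ at depth $Z'/N$. Then
$$\phi=f+\chi\,[\,\phi^*(Nx,Nz)-\phi_0\,]+O(1/N),$$
so this is a succession of flows when $U$ is narrow and $N$ is large.

Outside $U$, its contribution to (14) per unit depth is arbitrarily close to $-\int_{U^c}H_\pm=\int_UH_\pm$. Its initial profile therefore satisfies
$$\limsup_{N\to\infty}N\Delta(F_N)\le|U|\,[\,\text{local cost of }(J^*,\phi^*)+o_U(1)\,].$$
Comparison with (a) proves (b). ∎

### C. Reaching strong fields

Put $\hat H(\phi,b)=H_+(\phi,be)-51b+s(0)$. The current $J=(1,-1)$ is allowed for every $\phi$, has zero entropy, and maximizes $e\cdot J$. So $\hat H$ is nonnegative and nonincreasing in $b$. For $b\ge0$,
$$\hat H(\phi,b)=\max_q\,[\,T(\phi,q)-100bq\,].\tag{15}$$
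It is positive for $|\phi|<1$. By (4) and (5), it tends uniformly to zero as $b\to\infty$.

We also have, for every $b\ge0$,
$$2H_+(0,be)>H_+(1,be)+H_+(-1,be).\tag{16}$$
To see this, first suppose $100b\ge\ln2$. Since $g(1-q)\le q\ln2$, we have $\hat H(1,b)=0$. By concavity,
$$\hat H(-1,b)\le\max g<2g(\tfrac12)\le2\hat H(0,b).$$
If instead $100b<\ln2$, then $H_+(0,be)\ge0$, whereas
$$H_+(\pm1,be)\le51b+0.324-2\ln(3/2)<0.$$

**Lemma 6.** *For some $a<1$ there are states with $|\phi_0|\le a$ and arbitrarily large $b_0$.*

*Proof.* Suppose not, and let
$$b^*=\lim_{\eta\to0}\ \sup\{b_0:\ (\phi_0,b_0)\text{ is a state},\ |\phi_0|<\eta\}.$$
This is finite. It is nonnegative because $f=\psi=0$ is a regular pair. By (16), choose $a<1$ with
$$2H_+(0,b^*e)>H_+(a,b^*e)+H_+(-a,b^*e).$$
Let $K$ bound $b_0$ above over states with $|\phi_0|\le(1+a)/2$.

For $0\le\theta\le\frac13$, take the function of period 1 that equals $a$ on $(-\frac13,-\theta)$, equals $-a$ on $(\theta,\frac13)$, and vanishes elsewhere in its period. Smooth it on a small scale $\eta$ to obtain $h_\theta$. Let $w_\theta$ be the similarly smoothed periodic indicator of $(-\theta,\theta)$. Then $\partial_\theta h_\theta=-aw_\theta'$ and $h_{1/3}=0$.

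Choose a state with $|b_0-b^*|<\eta$ and $\phi_0$ so small that all states with level near $\phi_0$ have field at most $b^*+\eta$. Put
$$F_\theta=f+h_\theta(N\xi)\,\mathbf 1_U,$$
adjusting $U$ by $O(1/N)$ so that it contains whole periods.

We first bound $\Delta(F_0)$ below. Along any flow from $\phi_0+h_0$,
$$c_+\ge H_+(\phi_0,E_0)-H_+(\phi,E_0).$$
The means of $\phi$ over the three thirds of a period change by $O(z)$. Jensen's inequality and the choice of $a$ give $\mathrm{Op}_+^Z\ge2c$ for a small fixed $Z$, with $c>0$ independent of small $\eta$. By Lemma 5(a), $N\Delta(F_0)\ge c|U|$ for narrow $U$ and large $N$.

For an upper bound, regularize $F_\theta$ and call the resulting field $b_{\theta,\kappa}e$. Integrating the gradient of $W_\kappa$ along the path gives
$$N\Delta(F_0)=\lim_{\kappa\to0}\,a\int_0^{1/3}\!\!\int_U(b_{\theta,\kappa}-b)\,w_\theta(N\xi)\,d\xi\,d\theta.$$
On the support of $w_\theta$ we have $h_\theta=0$, except on a fraction $O(\eta)$ of each period. So $b_{\theta,\kappa}\le b^*+\eta$ there, apart from that fraction, where $b_{\theta,\kappa}\le K$. Since $\xi_0$ is a Lebesgue point,
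$$N\Delta(F_0)\le|U|\,[\,C(1+K)\eta+o_U(1)\,].$$
For small $\eta$ the two bounds conflict. ∎

**Lemma 7.** *There are states with $0.4\le\phi_0\le0.6$ and arbitrarily large $b_0$.*

*Proof.* Otherwise $\hat H\ge c_1>0$ at all states with level in $[0.4,0.6]$. Take a state from Lemma 6. Choose a smooth periodic $h$ of mean zero, vanishing near the ends of its period, such that $\max|\phi_0+h|<1$ and $\phi_0+h=\frac12$ on a fraction at least $c_2$. Here $c_2>0$ depends only on $a$. Put $F_N=f+h(N\xi)\mathbf 1_U$, again using whole periods.

Choose a smooth current $J(\xi)$ equal to $(1,-1)$ on $U$ and to $J^+$ outside a slightly wider strip, interpolating between them. Given $\eta>0$, Lemma 4 allows us to arrange that
$$0\le\int[\,E\cdot J-\ell_+(J,f)\,]+\int_U\hat H(f,b)+\eta.$$
For small fixed $t>0$, regularize $F_N+t\operatorname{div}J$. This gives a regular pair $(\tilde f,\tilde\psi)$ with field $\tilde E=\tilde be$. Lemma 4 for that pair gives
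$$0\ge\int[\,\tilde E\cdot J-\ell_+(J,\tilde f)\,]+\int_U\hat H(\tilde f,\tilde b).$$

The two integrals of $\ell_+$ agree on $U$. Outside $U$ they differ by at most $\eta$ if $t$ and $\kappa$ are small. By convexity of $W_\kappa$,
$$\int(\tilde E-E)\cdot J=\langle\tilde\psi-\psi,\operatorname{div}J\rangle\ge-\Delta(F_N)/t-o(1)\qquad(\kappa\to0).$$
Weak\* continuity gives $\Delta(F_N)\to0$. Taking $N$ large and then $\kappa$ small, we obtain
$$\tfrac12c_1c_2|U|\le\int_U\hat H(\tilde f,\tilde b)\le|U|\,[\,\hat H(\phi_0,b_0)+o_U(1)\,]+3\eta.$$
This is impossible for large $b_0$, narrow $U$ and small $\eta$. ∎

### D. A pattern that tells the orientations apart

Take a state from Lemma 7, with $b=b_0$ large and $\varepsilon=e^{-2b}$. We shall violate Lemma 5(b) with a profile depending only on $y=x_2$.

Averaging over $x_1$ and optimizing $J_1$ reduces a flow to a pair $(\phi,q)$ with $\partial_z\phi+2\partial_yq=0$. For both types it may take any value in $[-1,1]\times[0,1]$. The local costs are
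$$c_\pm=m_\pm-T(\pm\phi,q)+100bq,\qquad m_\pm=\max_q\,[\,T(\pm\phi_0,q)-100bq\,].$$
By (5) and (7),
$$c_+-c_-\le-\varepsilon^2/8-D(\phi,q).\tag{17}$$
Every slice of mean $\phi_0$ has nonnegative cost, by concavity of $T$.

Suppose two profiles satisfy $F-G=K'$ with $|K|\le\eta$. Linear interpolation over depth $\eta$, with $q=(K+\eta)/2\eta$, joins them at a cost
$$\text{at most }Cb\eta.\tag{18}$$

Let $h$ be the indicator of an interval of length $\phi_0$, smoothed on the scale $\varepsilon^3$. Take a minimizing flow for $\mathrm{Op}_-^Z(h)$. By (18) its cost is at most $Cb$, since the constant profile can be maintained at no cost. For large $Z$, some slice at depth at least 1 costs at most $\varepsilon^{50}$. On this slice, (5) gives
$$\int[\,T(-\phi_0,0)-T(-\phi,0)\,]\,dy\le C\varepsilon^{50}.$$
From (4), $-g''(p)\ge\varepsilon\sin\pi p$. Hence $\|\phi-\phi_0\|_2^2\le C\varepsilon^{49}$ on the slice.

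We now turn this open flow into a closed one, in four steps.

1. Stop at that slice, and smooth the flow in $y$ with an even kernel of width $r=\varepsilon^{10}$. Neither operation increases the cost. Call the new initial profile $\tilde h$.

2. Join the final profile to $\phi_0$. By (18) this costs at most $Cb\varepsilon^{24}$.

3. Join $h$ to $\tilde h$ at the beginning. Their difference has an antiderivative bounded by $Cr^2\|h'\|_\infty\le C\varepsilon^{17}$, so this costs at most $Cb\varepsilon^{17}$.

4. Change the type from $-$ to $+$ over the first depth $t=\varepsilon^{13}$ of the smoothed flow. There $|\phi-\tilde h|\le Ct/r=C\varepsilon^3$. Also $\tilde h$ equals $0$ or $1$ outside a set of measure $C\varepsilon^3$. So (6) gives $\int D\,dy\ge-Cb\varepsilon^3$, and by (17) the cost falls by at least $\varepsilon^{13}(\varepsilon^2/8-Cb\varepsilon^3)$.

Altogether,
$$\mathrm{Cl}(h)\le\mathrm{Op}_-^Z(h)-\varepsilon^{15}/8+Cb\,\varepsilon^{16}<\mathrm{Op}_-^Z(h)$$
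for large $b$. This contradicts Lemma 5(b) and proves Proposition 2. With Proposition 1, the theorem follows. ∎

## V. PERSPECTIVES

> Look here, upon this picture, and on this
>
> William Shakespeare, *Hamlet*

The ice rules alone, with all allowed configurations weighted equally, distinguish hexagonal from cubic ice. The equality suggested by the tensor-network estimates is therefore only approximate.

The same conclusion holds for every polytype in which $j$ layers of one orientation alternate with $j$ of the other, including 4H and 6H. Its entropy is $\lim_n\ln\|M^j\|/(2jn^2)$. Since $\|M^{jk}\|\le\|M^j\|^k$, this is at least the entropy for runs of length $jk$, which exceeds $S_c$ by the theorem.

Three questions remain outstanding.

Firstly, how large is the difference? Our proof uses compactness and supplies no value for $\delta$. The numerical work suggests that its contribution to the free energy is far below the energy difference between the phases, about 50 J mol$^{-1}$, quoted by Bartels-Rausch *et al.* (2012).

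Secondly, can the isolation condition be removed? We have not shown that every stacking with a positive density of twin planes has entropy above $S_c$.

Finally, is hexagonal ice the only periodic stacking that attains $S_h$? We now know that cubic ice does not, but the mixed stackings have still to be excluded.
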